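\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\title{Generic Instability for the Planar Non-Isentropic Euler Equations with Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The full compressible Euler equations with damping are studied in the
plane. In the isentropic case, small data in the critical Besov space are
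known to generate global solutions that remain small. It is shown that this
fails for the full system, whatever the relaxation time and the smoothness of
the data. For a dense $G_\delta$ set of data in $B^2_{2,1}$, in $H^s$ $(s>2)$
or in $H^\infty$, the gradient of the solution is unbounded on its lifespan.
In addition, global smooth solutions are constructed from arbitrarily small
data, for which pressure and velocity relax to equilibrium while the entropy
is unbounded in every $H^s$, $s>2$.
\end{abstract}

\noindent\textbf{Keywords:} non-isentropic Euler equations, damping,
Shizuta--Kawashima condition, instability, growth of norms

\medskip
\noindent\textbf{AMS subject classification:} 35L45, 35B35, 35Q31, 76N15

\section{Introduction and Main Results}

The adiabatic flow of a polytropic gas through a porous medium is governed by
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
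\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=-\rho u/\tau,\\
\partial_tS+u\cdot\nabla S=0.
\end{array}\right.
\end{equation}
The density $\rho$, the velocity $u$ and the entropy $S$ depend on
$(t,x)\in[0,\infty)\times\R^2$, the constant $\tau>0$ is the relaxation time,
and the pressure is
\[
p=\gamma^{-1}\rho^\gamma e^{S}\qquad(\gamma>1).
\]
Units are chosen so that $(\rho,u,S)\to(1,0,0)$ at infinity. We measure the
pressure by $n=(\gamma p)^{1/\gamma}$, put $V=(\ln n,u,S)$, and prescribe
\begin{equation}\label{data}
V(0)=V_0=(\ln n_0,u_0,S_0).
\end{equation}
The lifespan of the classical solution is denoted by $T^*$. Every
$V=(0,0,\bar S(x))$ is a state of rest.

The question is whether damping keeps small perturbations small. For $S\equiv0$
it does, in any dimension $d$. This was proved in $H^s$, $s>1+d/2$, in
\cite{WY,STW}, and in the critical space $B^{1+d/2}_{2,1}$, uniformly in
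$\tau\le1$, by Xu and Wang \cite{XW}. For the uniform bound, no information on
the low frequencies beyond $L^2$ is needed. The same holds for entropy
dissipative systems satisfying the Shizuta--Kawashima condition
\cite{SK,Y,XK}, and Crin-Barat and Danchin \cite{CD} allow even weaker decay at
infinity.

System \eqref{euler} is a basic example in which that condition fails, since
the entropy is not damped. The undamped field is linearly degenerate, and
linear degeneracy has been studied as a substitute for the Shizuta--Kawashima
condition \cite{MN,QW}. The small data results known to us are all positive.
Hsiao and Serre \cite{HS} treated $d=1$. For $d=3$, Wu, Tan and Huang
\cite{WTH} obtained global solutions in $H^3$ under an $L^1$ assumption, which
was removed later \cite{WM}; see also \cite{WG} and the recent pointwise theory
\cite{DY}. The theorem of Qu and Wang \cite{QW} covers $d\ge2$, but in the
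plane it relies on decay coming from additional integrability of the data. For
the closely related damped Kapila model, Burtea, Crin-Barat and Tan \cite{BCT}
assume smallness in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2+1}_{2,1}$. This space
contains $B^{1+d/2}_{2,1}$ if $d\ge3$, but not if $d=2$. Thus it has remained
open whether the isentropic theorem, in $H^s$ or in the critical space,
extends to the full system in the plane.

We show that it does not, and that failure is the typical behavior. In the
three theorems below, $\gamma>1$ and $\tau>0$ are arbitrary.

\begin{thm}\label{thm1}
Let $\mathcal X$ be one of the spaces $B^2_{2,1}(\R^2)$, $H^s(\R^2)$ with
$s>2$, or $H^\infty(\R^2)$. The data $V_0\in\mathcal X$ for which the solution
of \eqref{euler}--\eqref{data} satisfies
\[
\sup_{0\le t<T^*}\|\nabla V(t)\|_{L^\infty}=\infty
\]
form a dense $G_\delta$ subset of $\mathcal X$. In particular, every state of
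rest in $\mathcal X$, including the constant one, is unstable.
\end{thm}

Theorem \ref{thm1} comes from an explicit criterion, which involves neither
smallness nor symmetry.

\begin{thm}\label{thm2}
Let $V_0\in B^2_{2,1}(\R^2)$ satisfy the following conditions.
\begin{itemize}
\item[\rm(A)] Every bounded set lies inside a Jordan curve on which $S_0$ has
no zero.
\item[\rm(B)] For a bounded measurable $\ell\ge0$ with
$\int_0^1\ell(y)\,\frac{dy}{y}=\infty$,
\[
\widehat{n_0-1}\,(\xi)=\frac{i\xi_1}{|\xi|^2}\,\ell(|\xi|)+O(1)
\quad\mbox{as }\xi\to0.
\]
\end{itemize}
Then either $T^*<\infty$, or for every $\alpha\in(0,1)$
\[
\sup_{t\ge0}\big(\|(\ln n,u)(t)\|_{L^\infty}+\|S(t)\|_{C^\alpha}\big)=\infty.
\]
\end{thm}

\begin{rem}\label{example}
Define the real function $\Phi\in H^\infty$ by
\[
\widehat\Phi(\xi)=\frac{i\xi_1}{|\xi|^2\ln(1/|\xi|)}\,\mathbf 1_{\{|\xi|<1/2\}}.
\]
The data $n_0=1+\varepsilon\Phi$, $u_0=0$, $S_0=\varepsilon e^{-|x|^2}$ satisfy
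(A) and (B) for all small $\varepsilon>0$. The dyadic block of $\Phi$ at
frequency $2^{-q}$ has $L^2$ norm of order $1/q$. Hence these data are also
small in $\dot B^0_{2,r}$ for every $r>1$. They miss the space used in
\cite{BCT} only through the summation index.
\end{rem}

These two theorems do not say whether a singularity forms in finite time, and
we do not decide that question. The third one shows that unbounded growth does
occur along global smooth solutions, and that it takes place in the entropy.

\begin{thm}\label{thm3}
Let $\bar S\in H^\infty(\R^2)$, for instance $\bar S=0$, and let
$\varepsilon>0$. Every neighborhood of $(0,0,\bar S)$ in $H^\infty$ contains a
datum whose solution is global, belongs to $\mathcal C([0,\infty),H^\infty)$
and satisfies
\[
\sup_{t\ge0}\|(n-1,u)(t)\|_{B^2_{2,1}}\le\varepsilon,\qquad
\lim_{t\to\infty}\|(n-1,u)(t)\|_{B^2_{2,1}}=0,
\]
while, along a sequence $t_k\to\infty$,
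\[
\|S(t_k)\|_{H^s}\to\infty\quad\mbox{for every }s>2.
\]
\end{thm}

\begin{rem}
The estimates share some features with those of \cite{XW}. There the argument is closed with
dissipation that is only square integrable in time. The dissipation of the
density is recovered from the momentum equation by a cross term, the low
frequencies are handled apart, and a commutator estimate deals with the
nonlinear terms. We use such a cross term twice: around a diffusion wave, with a
frequency threshold that moves with time (Proposition \ref{decay}), and at high
regularity with a large entropy (Proposition \ref{apriori}).

The instability comes from the gap between $L^2$ and $L^1$ in time. In the
plane, a pressure wave of arbitrarily small energy can push the gas over an
infinite distance. Heavier gas feels more friction and lags behind lighter gas.
But if $S$ stays H\"older continuous, the two cannot separate.
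\end{rem}

\begin{rem}
Several other ideas are borrowed. A monotone first moment was used by Kiselev
and Yao \cite{KY} to prove small scale formation for the incompressible porous
media equation, under an odd symmetry in the case of $\R^2$. Theirs is the
closest work to the proof of Theorem \ref{thm2}. In our problem there is no
gravity, and the moment is monotone only up to errors that have to be summed.
We also use the relative energy for diffusive relaxation \cite{LT} and
Schonbek's Fourier splitting \cite{S}. The passage from long time instability
to unbounded orbits by a Baire type argument appears in \cite{H}. High order
estimates with a large entropy go back to \cite{MS}, in the low Mach number
limit.
\end{rem}

Section 2 collects some elementary tools. Section 3 contains the symmetric
form of the system and the local theory. Theorems \ref{thm1} and \ref{thm2} are
proved in Section 4, and Theorem \ref{thm3} in Section 5. The commutator
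estimate needed there is given in the appendix.

\medskip
\textbf{Notations}. All spaces are over $\R^2$, $\|\cdot\|$ is the $L^2$ norm,
and $\int f=\int_{\R^2}f\,dx$. We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f$,
$\langle y\rangle=(1+|y|^2)^{1/2}$, $\Lambda=\langle D\rangle$, $e_1=(1,0)$ and
$D_t=\partial_t+u\cdot\nabla$. For a function $F$ of one variable,
$F(n|N)=F(n)-F(N)-F'(N)(n-N)$. The letters $C,c$ denote positive constants.
Dilating $t$ and $x$ by the same factor preserves (A) and (B) and changes
$\tau$, so we assume $\tau=1$ from now on.

\section{Preliminary}

With the nonhomogeneous dyadic blocks $\Delta_q$ (see \cite{BCD}), the norm of
$B^s_{2,1}$ is $\sum_{q\ge-1}2^{qs}\|\Delta_qf\|$. The space
$H^\infty=\bigcap_sH^s$ carries its usual complete metric. For $s>2$,
\[
H^\infty\hookrightarrow H^s\hookrightarrow B^2_{2,1}\hookrightarrow
H^2\cap W^{1,\infty}.
\]
The space $\mathcal C_c^\infty$ is dense in the first three, and their elements
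are $\mathcal C^1$ functions tending to zero at infinity.

For a threshold $\lambda>0$, set $f^<=\mathbf 1_{\{|D|\le\lambda\}}f$ and
$f^>=f-f^<$. Plancherel's theorem gives
\begin{equation}\label{bern}
\|\nabla^kf^<\|\le C\lambda^k\min\{\|f\|,\lambda\|f\|_{L^1}\}.
\end{equation}
If $f^h$ is the convolution of $f$ with a standard mollifier at scale $h$, then
\begin{equation}\label{moll}
\|f^h\|_{L^\infty}+\|\nabla f^h\|+h\|\nabla f^h\|_{L^\infty}\le Ch^{-1}\|f\|.
\end{equation}

Let $\PP$ be the orthogonal projection of $L^2$ onto divergence free fields,
and let $\QQ=\mathrm{Id}-\PP$. The next lemma concerns an incompressible Darcy
flow with variable friction.

\begin{lem}\label{cell}
Let $0<\theta_-\le\theta(x)\le\theta_+$ and $\phi\in L^2$. There is a unique
divergence free $w\in L^2$ with $\PP(\theta w+\phi e_1)=0$. It satisfies
\begin{equation}\label{cell1}
\int\phi w_1=-\int\theta|w|^2,\qquad
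\theta_+^{-1}\|\PP(\phi e_1)\|\le\|w\|\le\theta_-^{-1}\|\phi\|.
\end{equation}
With $G=(\theta-1)w+\phi e_1$, every vector field $j\in L^2$ satisfies
\begin{equation}\label{cell2}
\int\phi j_1=\int G\cdot\QQ j-\int\theta j\cdot w.
\end{equation}
Finally, with $\delta_yf=f(\cdot+y)-f$,
\begin{equation}\label{cell3}
\theta_-\|\delta_yw\|\le\|\delta_y\theta\|_{L^\infty}\|w\|+\|\delta_y\phi\|.
\end{equation}
\end{lem}

\begin{proof}
The Lax--Milgram lemma gives $w$. Testing the equation with $w$, and using
$\PP(\phi e_1)=-\PP(\theta w)$, we get \eqref{cell1}. The field
$\theta w+\phi e_1=w+G$ lies in the range of $\QQ$, so it equals $\QQ G$. This
is \eqref{cell2}. For \eqref{cell3}, test
$\PP\big(\theta\,\delta_yw+\delta_y\theta\,w(\cdot+y)+\delta_y\phi\,e_1\big)=0$
with $\delta_yw$.
\end{proof}

\section{Symmetrization and local existence}

Introduce
\[
a=n-1,\qquad\theta=e^{-S/\gamma},\qquad\sigma=\theta-1,\qquad
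b=n^{\gamma-1}/\theta,\qquad P(n)=n^\gamma/\gamma.
\]
Then $\rho=\theta n$, $p=P(n)$, and $b$ is the square of the sound speed. With
$j=nu$ and $m=\rho u=\theta j$, system \eqref{euler} becomes
\begin{equation}\label{cons}
\partial_tn+\dv j=0,\qquad
\partial_tm+\dv(m\otimes u)+\nabla P(n)+m=0,\qquad D_t\theta=0.
\end{equation}
In the unknown $V$ it is symmetric hyperbolic, with state space $\R^4$:
\begin{equation}\label{sym}
D_t\ln n+\dv u=0,\qquad b^{-1}(D_tu+u)+\nabla\ln n=0,\qquad D_tS=0.
\end{equation}
We quote the local theory for such systems. See \cite{XK} for the critical
space and \cite{K,M} for Sobolev spaces.

\begin{prop}\label{local}
For $V_0\in B^2_{2,1}$, system \eqref{sym} has a unique maximal solution
$V\in\mathcal C([0,T^*),B^2_{2,1})\cap\mathcal C^1([0,T^*),B^1_{2,1})$. If $V$
is bounded in $W^{1,\infty}$ on $[0,T^*)$, then $T^*=\infty$. If $V_0\in H^s$
with $s>2$, then $V\in\mathcal C([0,T^*),H^s)$. In that case, for each $T<T^*$,
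the solution map into $\mathcal C([0,T],H^s)$ is defined and continuous on a
neighborhood of $V_0$ in $H^s$.
\end{prop}

Let $H(n)=P(n|1)/(\gamma-1)$, so that $H''(n)=P'(n)/n$. The solution obeys the
energy identity
\begin{equation}\label{energy}
E_0'+\int\rho|u|^2=0,\qquad E_0=\int\Big(\frac12\rho|u|^2+H(n)\Big).
\end{equation}
The flow $X_t$ of $u$ is a homeomorphism of the plane. We call a function $f$
\emph{transported} if $f(t,X_t(x))=f(0,x)$. In that case
\begin{equation}\label{transp}
\partial_t(nf)+\dv(fj)=0
\end{equation}
in the sense of distributions, and $\int nf$, $\int nf^2$ are conserved whenever
they converge absolutely.

\begin{lem}\label{closed}
Let $\mathcal X$ be as in Theorem \ref{thm1}. The sets
\[
\mathcal B_K=\Big\{V_0\in\mathcal X:\ \sup_{t<T^*}\|V(t)\|_{W^{1,\infty}}\le K\Big\}
\]
are closed. Their union over $K\in\mathbb N$ is the set of data for which
$\nabla V$ is bounded on $[0,T^*)\times\R^2$.
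\end{lem}

\begin{proof}
Let $V_0^k\in\mathcal B_K$ converge to $V_0$. The solutions $V^k$ are global.
The $L^2$ energy estimate for the difference of two Lipschitz solutions of
\eqref{sym} shows that $V^k(t)\to V(t)$ in $L^2$ for each $t<T^*(V_0)$. Hence
$V_0\in\mathcal B_K$.

Now suppose $|\nabla V|\le K$. If $|\ln n|=L>1$ at some point, then
$|\ln n|\ge1$, and so $H(n)\ge c$, on a disc of radius $(L-1)/K$. By
\eqref{energy}, $L$ is bounded. The entropy is bounded because it is
transported. Thus $\rho\ge c$, and $u$ is bounded in $L^2$ by \eqref{energy}.
Finally, $\|u\|_{L^\infty}^2\le C\|u\|\,\|\nabla u\|_{L^\infty}$.
\end{proof}

\section{Instability}

Theorem \ref{thm2} is proved by contradiction. Until the end of that proof we
assume (A), (B), $T^*=\infty$ and, for some $\alpha\in(0,1)$,
\begin{equation}\label{hyp}
\sup_{t\ge0}\big(\|(\ln n,u)(t)\|_{L^\infty}+\|S(t)\|_{C^\alpha}\big)<\infty.
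\end{equation}
Constants may depend on the solution. They do not depend on time, and any
dependence on the parameters $M,\beta,\eta$ below is shown by a subscript. By
\eqref{hyp}, $n$ and $\theta$ lie between two positive constants. So
\eqref{energy} and \eqref{transp} give
\begin{equation}\label{basic}
\|(a,u)(t)\|^2+\int_0^\infty\|u\|^2dt\le C,\qquad c\le\|\sigma(t)\|\le C.
\end{equation}

We first isolate the diffusion wave created by (B). Define $A$ by
\[
\widehat A(t,\xi)=e^{-t|\xi|^2}\frac{i\xi_1}{|\xi|^2}\,\ell(|\xi|)\,
\mathbf 1_{\{|\xi|\le\lambda_0\}}.
\]
Here $\lambda_0\le1$ is so small that $|A|\le1/2$ and that
$\widehat a(0)-\widehat A(0)$ is bounded on $\{|\xi|\le\lambda_0\}$. In
particular $A(0)\in L^2$. Put
\[
N=1+A,\qquad J=-\nabla A,\qquad U=J/N,
\]
so that $\partial_tN+\dv(NU)=0$. We have $\|\nabla^kA\|\le C\jt^{-k/2}$ and
$\|\nabla^kA\|_{L^\infty}\le C\jt^{-(k+1)/2}$, and therefore
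\begin{equation}\label{U}
\|U\|\le C\jt^{-\frac12},\qquad\|U\|_{L^\infty}\le C\jt^{-1},\qquad
\|\nabla U\|_{L^\infty}+\|\partial_tU\|\le C\jt^{-\frac32}.
\end{equation}
Let $\mu(t)=\frac1{4\pi}\int_0^{\lambda_0}\ell(y)e^{-ty^2}y\,dy$. Fourier
inversion in polar coordinates and (B) yield
\begin{equation}\label{mu}
J(t,0)=\mu(t)e_1,\qquad\|J\|_{L^\infty}\le2\mu\le C\jt^{-1},\qquad
\int_0^\infty\mu\,dt=\infty.
\end{equation}

The deviation from this wave is measured by
\[
\varrho=n-N,\qquad v=u-U,\qquad\tilde j=j-J=nv+\varrho U,\qquad
\nu(t)=\|v(t)\|+\jt^{-1}.
\]
Since $m-J=\theta\tilde j+\sigma J$, we have
\begin{equation}\label{jt}
\partial_t\varrho+\dv\tilde j=0,\qquad\|\tilde j\|+\|m-J\|\le C\nu.
\end{equation}
The following estimate uses no bound on the derivatives of the solution.

\begin{prop}\label{decay}
For $t\ge0$ and $T\ge1$,
\begin{equation}\label{dec}
\|\varrho(t)\|+\|u(t)\|\le C\jt^{-1/2},\qquad\int_T^{2T}\nu^2dt\le\frac CT.
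\end{equation}
\end{prop}

\begin{proof}
We recover in turn the dissipation of the velocity, the low frequencies of
$\varrho$ and its high frequencies.

\medskip
\textbf{Step 1. The dissipation of $v$.}

Since $\nabla H'(N)=-P'(N)U$, the momentum equation reads
\begin{equation}\label{v}
\rho(D_tv+v)+n\nabla\big(H'(n)-H'(N)\big)=-nf,
\end{equation}
where $f=(\theta-P'(N))U+\theta D_tU$. The function $\theta-P'(N)$ is bounded
in $L^2$, so $\|f\|\le C\jt^{-1}$ by \eqref{basic} and \eqref{U}. The continuity
equations for $n$ and $N$ give
\[
\frac d{dt}\int H(n|N)=\int nv\cdot\nabla\big(H'(n)-H'(N)\big)-\int P(n|N)\dv U.
\]
Let $\cE=\int\big(\frac12\rho|v|^2+H(n|N)\big)$, which is equivalent to
$\|v\|^2+\|\varrho\|^2$. Multiplying \eqref{v} by $v$ and adding the last
identity, we obtain
\begin{equation}\label{rel}
\cE'+c\|v\|^2\le C\jt^{-2}+C\jt^{-3/2}\cE.
\end{equation}

\textbf{Step 2. The low frequencies of $\varrho$.}

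Let $M\ge1$. We work on $[T,2T]$ with the threshold $\lambda=MT^{-1/2}$, and
take $T$ so large that $\lambda\le\lambda_0$. By \eqref{cons}, the function
$\psi=\varrho-\dv m$ solves
\[
\partial_t\psi-\Delta\psi=\dv(\sigma j)+\Delta\dv m+\Delta P(n|1)
+\dv\dv(m\otimes u).
\]
Here $\|\sigma j\|_{L^1}+\|m\|\le C\|u\|$, while $P(n|1)$ and $m\otimes u$ are
bounded in $L^1$. Also $\|\varrho^<(0)\|+\|\dv m^<(t)\|\le C\lambda$, and
$\int_0^t\|u\|\,dt'\le Ct^{1/2}$ by \eqref{basic}. Duhamel's formula and
\eqref{bern} give, for $t\le2T$,
\begin{equation}\label{low}
\|\varrho^<(t)\|\le C\big(\lambda+\lambda^2T^{1/2}+\lambda^3T\big)\le C_MT^{-1/2}.
\end{equation}

\textbf{Step 3. The high frequencies of $\varrho$.}

Set $\zeta=\nabla(-\Delta)^{-1}\varrho^>$. Then
\[
\dv\zeta=-\varrho^>,\qquad\lambda\|\zeta\|+\|\nabla\zeta\|\le C\|\varrho\|,
\qquad\|\partial_t\zeta\|\le\|\tilde j\|\le C\nu.
\]
Equation \eqref{v} can be written as
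\[
\partial_t(\rho v)+\dv(\rho v\otimes u)+\nabla\big(P(n)-P(N)\big)
=-\rho v-nf-\varrho P'(N)U,
\]
and the right side has $L^2$ norm at most $C\nu$. We test with $\zeta$. Since
$u$ is bounded and $\lambda\le1$,
\begin{align}
\frac d{dt}\int\rho v\cdot\zeta
&\le-\int\big(P(n)-P(N)\big)(\varrho-\varrho^<)+C\lambda^{-1}\nu\|\varrho\|+C\nu^2
\nonumber\\
&\le-c\|\varrho\|^2+C\|\varrho^<\|^2+C\lambda^{-2}\nu^2.\label{cross}
\end{align}

\textbf{Step 4. Iteration over dyadic times.}

For a small constant $\varepsilon_0$, independent of $M$ and $T$, the quantity
$\mathcal F=\cE+\varepsilon_0\lambda^2\int\rho v\cdot\zeta$ lies between $\cE/2$
and $2\cE$. By \eqref{rel}--\eqref{cross}, it satisfies
\[
\mathcal F'+c\lambda^2\mathcal F\le C_MT^{-2}+CT^{-3/2}\mathcal F
\quad\mbox{on }[T,2T].
\]
The last term is absorbed when $T$ is large. Hence
\[
\cE(t)\le4e^{-cM^2(t-T)/T}\cE(T)+C_M/T,\qquad T\le t\le2T.
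\]
Fix $M$ with $4e^{-cM^2}\le1/4$. Then $2T\cE(2T)\le\frac12T\cE(T)+C$ for all
large $T$, and it follows that $\cE(t)\le C\jt^{-1}$. With \eqref{U}, this is the
first bound in \eqref{dec}. Integrating \eqref{rel} over $[T,2T]$ gives the
second.
\end{proof}

Writing $a=\varrho+A$ and $j=\tilde j+J$, we deduce that for any
$f\in L^2\cap L^\infty$,
\begin{equation}\label{loc}
\|fa\|\le C\jt^{-1/2}\|f\|_{L^2\cap L^\infty},\qquad
\|fj\|\le C\nu\|f\|_{L^2\cap L^\infty}.
\end{equation}
The next lemma contains the consequences of (A).

\begin{lem}\label{marker}
There is $c_0>0$ such that $\|\PP(\sigma(t)e_1)\|\ge c_0$ for all $t\ge0$.
Moreover, for each $\eta\in(0,1)$ there is a transported function $\phi$ such
that, for all $t\ge0$,
\begin{gather}
\|\phi-\sigma\|\le\eta,\qquad\int n\phi=0,\label{phi1}\\
\|\phi\|_{C^\alpha}+\operatorname{diam}\operatorname{supp}\phi\le C_\eta,\qquad
\big\||x|\phi\big\|\le C_\eta\ln(2+t).\label{phi2}
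\end{gather}
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{diam}
\sup_{t\ge0}\operatorname{diam}X_t(B)<\infty\quad\mbox{for every bounded set }B.
\end{equation}
Let $\Gamma$ be a Jordan curve around $B$ with
$\beta_\Gamma=\min_\Gamma|\sigma(0)|>0$. By \eqref{hyp}, there is $r_\Gamma>0$,
independent of $t$, such that $|\sigma(t)|\ge\beta_\Gamma/2$ within distance
$r_\Gamma$ of $X_t(\Gamma)$. Let $L$ be the diameter of this curve. Its
projection on a suitable line is an interval of length $L$, so its
$r_\Gamma$-neighborhood has area at least $2r_\Gamma L$. Since $\|\sigma\|\le C$,
$L$ is bounded. The set $X_t(B)$ lies inside $X_t(\Gamma)$, which proves
\eqref{diam}.

For $\beta>0$ put $\sigma_\beta=\operatorname{sgn}(\sigma)(|\sigma|-\beta)_+$.
This function is transported, compactly supported and bounded in $C^\alpha$.
Since $\int n(\sigma-\sigma_\beta)^2$ is conserved,
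$\sup_t\|\sigma-\sigma_\beta\|\to0$ as $\beta\to0$. By \eqref{diam} and the
Arzel\`a--Ascoli theorem, the functions $\sigma_\beta(t,\cdot+X_t(0))$, $t\ge0$,
form a relatively compact subset of $L^2$. The same is then true of the
functions $\sigma(t,\cdot+X_t(0))$, and by \eqref{basic} their closure does not
contain $0$. The quantity
\[
\|\PP(fe_1)\|^2=(2\pi)^{-2}\int\frac{\xi_2^2}{|\xi|^2}|\widehat f|^2d\xi
\]
is translation invariant, continuous on $L^2$, and positive for $f\ne0$. This
gives $c_0$.

Now fix $\beta$ with $\sup_t\|\sigma-\sigma_\beta\|\le\eta/2$. Take a curve
$\Gamma$ as above around a disc of radius $R$. Define $\chi=1$ inside
$X_t(\Gamma)$, and
\[
\chi=\min\big\{1,(2|\sigma|/\beta_\Gamma-1)_+\big\}
\]
elsewhere. The last expression equals $1$ on $X_t(\Gamma)$, and any segment from
the inside to the outside meets this curve. So $\chi$ is bounded in $C^\alpha$
uniformly in time. It is also transported and compactly supported. Put
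\[
\phi=\sigma_\beta-\frac{\int n\sigma_\beta}{\int n\chi}\,\chi.
\]
Both integrals are independent of time, so $\phi$ is transported and
$\int n\phi=0$. As $0\le\chi\le1$ and $\int n\chi\ge cR^2$, the second term has
$L^2$ norm at most $C_\beta/R$. A large $R$ gives \eqref{phi1}. The first bound
in \eqref{phi2} follows from \eqref{diam}. Finally, by \eqref{transp} and
\eqref{loc},
\[
\frac d{dt}\int n\phi^2|x|^2=2\int\phi^2j\cdot x\le C_\eta\nu\,\big\||x|\phi\big\|,
\]
and $\int_0^t\nu\,dt'\le C\ln(2+t)$ by \eqref{dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\phi$ from Lemma \ref{marker}, with $\eta\le c_0/2$ to be fixed later, and
set
\[
Y(t)=\int n\phi\,x_1.
\]
The function $n\phi$ is bounded, has zero integral, and its support has bounded
diameter. Therefore
\begin{equation}\label{Ybound}
\sup_{t\ge0}|Y(t)|\le C_\eta.
\end{equation}
We shall contradict this by showing that $Y(2^k)\to-\infty$.

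\medskip
\textbf{Step 1. Freezing the coefficients.}

Let $T\ge2$ and $h=T^{-1/24}$. Divide $[T,2T]$ into $\lceil T^{1/4}\rceil$ equal
intervals $I$, and put $\nu_I=\int_I\nu\,dt$. By \eqref{dec},
\begin{equation}\label{nuI}
\nu_I\le CT^{-1/8},\qquad\sum_I\nu_I\le C.
\end{equation}
Let $t_I$ be the left endpoint of $I$, and let $\theta_I,\sigma_I,\phi_I$ be the
values of $\theta,\sigma,\phi$ at time $t_I$. For $f=\sigma$ or $f=\phi$, and
$t\in I$, equation \eqref{transp} gives
\[
f(t)-f(t_I)=(af)(t_I)-(af)(t)-\dv\int_{t_I}^tfj\,dt'.
\]
By \eqref{moll} and \eqref{loc}, the mollification of the right side at scale
$h$ is bounded pointwise by
$C_\eta(h^{-1}T^{-1/2}+h^{-2}T^{-1/8})\le C_\eta h$. Also
$\|f-f^h\|_{L^\infty}\le C_\eta h^\alpha$. Since the support of $\phi$ has
bounded measure, we obtain on $I$
\begin{equation}\label{freeze}
\|\sigma-\sigma_I\|_{L^\infty}+\|\phi-\phi_I\|_{L^1\cap L^\infty}\le C_\eta h^\alpha,
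\qquad\|\sigma-\sigma_I\|\le2\eta+C_\eta h^\alpha.
\end{equation}

Let $w$ and $G=\sigma_Iw+\phi_Ie_1$ be given by Lemma \ref{cell} for
$(\theta_I,\phi_I)$. Since $\|\PP(\phi_Ie_1)\|\ge c_0/2$, there is $c_1>0$,
independent of $\eta$, $T$ and $I$, such that
\begin{equation}\label{w1}
\int\phi_Iw_1\le-2c_1,\qquad\|w\|\le C.
\end{equation}
From $\|\sigma_I\|_{L^2\cap L^\infty}\le C$, \eqref{phi2} and \eqref{cell3} we
also get
\begin{equation}\label{w2}
\|G\|_{L^1\cap L^2}\le C_\eta,\qquad\|w-w^h\|\le C_\eta h^\alpha.
\end{equation}
Now $Y'=\int\phi j_1$ and $\QQ j=J+\QQ\tilde j$. Thus \eqref{cell2} shows that
$Y'=Z_1+Z_2+Z_3+Z_4$ on $I$, where
\begin{gather*}
Z_1=\int G\cdot J,\qquad Z_2=\int G\cdot\QQ\tilde j,\qquad Z_3=-\int m\cdot w,\\
Z_4=\int\big((\sigma-\sigma_I)w+(\phi-\phi_I)e_1\big)\cdot j.
\end{gather*}

\textbf{Step 2. The main term.}

Write $G=\phi_I(w+e_1)+(\sigma_I-\phi_I)w$. The second part has $L^1$ norm at
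most $C\eta$, so by \eqref{mu} it contributes at most $C\eta\mu$ to $Z_1$. In
the first part we replace $J$ by $\mu e_1$. Since
$|J-\mu e_1|\le CT^{-3/2}|x|$, the error is at most $C_\eta T^{-3/2}\ln T$ by
\eqref{phi2}. Moreover,
\[
\Big|\int\phi_I\Big|=\Big|\int a(t_I)\phi_I\Big|\le C_\eta T^{-1/2}
\]
by \eqref{phi1} and \eqref{loc}. With \eqref{w1} and $\mu\le C/T$, this yields
\begin{equation}\label{Z1}
Z_1\le(-2c_1+C\eta)\mu+C_\eta T^{-3/2}\ln T.
\end{equation}

\textbf{Step 3. The error terms.}

For $Z_2$ we integrate in time before taking norms. The field
$W=\int_I\QQ\tilde j\,dt$ is a gradient, and by \eqref{jt} its divergence is the
difference of two values of $\varrho$. Hence $\|W\|\le C\nu_I$ and
$\|\nabla W\|\le CT^{-1/2}$. Ladyzhenskaya's inequality gives
$\|W\|_{L^4}\le C\nu_I^{1/2}T^{-1/4}$. The field $G$ is independent of $t\in I$
and bounded in $L^{4/3}$. So \eqref{nuI} and the Cauchy--Schwarz inequality give
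\begin{equation}\label{Z2}
\sum_I\Big|\int_IZ_2\,dt\Big|\le C_\eta T^{-1/4}\sum_I\nu_I^{1/2}\le C_\eta T^{-1/8}.
\end{equation}

For $Z_3$, note that $w$ and $w^h$ are orthogonal to $J$ and to $\nabla P(n)$.
The momentum equation in \eqref{cons} then gives
\[
Z_3=-\int(m-J)\cdot(w-w^h)+\frac d{dt}\int m\cdot w^h-\int m\otimes u:\nabla w^h.
\]
The first term is bounded by $C_\eta h^\alpha\nu$. By \eqref{dec},
$|\int m\cdot w^h|\le CT^{-1/2}$. By \eqref{moll} and \eqref{U}, the last term
is bounded by
\[
C\|v\|^2\|\nabla w^h\|_{L^\infty}+C\|U\|_{L^4}^2\|\nabla w^h\|
\le Ch^{-2}\nu^2+Ch^{-1}T^{-3/2}.
\]
Consequently
\begin{equation}\label{Z3}
\sum_I\Big|\int_IZ_3\,dt\Big|\le
C_\eta\big(h^\alpha+T^{-1/4}+h^{-2}T^{-1}+h^{-1}T^{-1/2}\big)\le C_\eta h^\alpha.
\end{equation}

In $Z_4$ we write $j=\tilde j+J$, and use \eqref{freeze}, \eqref{jt} and
$\|J\|_{L^\infty}\le2\mu\le C\nu$. The result is
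\begin{equation}\label{Z4}
|Z_4|\le C\eta\mu+C_\eta h^\alpha\nu.
\end{equation}

\textbf{Step 4. Summation.}

Fix $\eta$ so small that the terms $C\eta\mu$ in \eqref{Z1} and \eqref{Z4} add up
to at most $c_1\mu$. Then \eqref{Z1}--\eqref{Z4} and \eqref{nuI} give
\[
Y(2T)-Y(T)\le-c_1\int_T^{2T}\mu\,dt+CT^{-\alpha/24}.
\]
The errors are summable over $T=2^k$, whereas $\int_0^\infty\mu\,dt=\infty$. So
$Y(2^k)\to-\infty$, contrary to \eqref{Ybound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{closed}, the set in question is the complement of
$\bigcup_K\mathcal B_K$, so it is a $G_\delta$. A datum in $\mathcal B_K$ has a
global solution satisfying \eqref{hyp}. By Theorem \ref{thm2}, it cannot satisfy
both (A) and (B). It remains to see that such data are dense. Given
$V_0\in\mathcal C_c^\infty$, replace $n_0$ by $n_0+\varepsilon\Phi$ and $S_0$ by
$S_0+\varepsilon e^{-|x|^2}$, with $\Phi$ from Remark \ref{example}. For small
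$\varepsilon>0$ the new datum satisfies (A) and (B), and it tends to $V_0$ in
$H^\infty$ as $\varepsilon\to0$.
\end{proof}

\section{Global solutions with growing entropy}

All solutions in this section have $H^\infty$ data. We first show that pressure
and velocity remain under control as long as the entropy obeys a given bound,
however large. This allows us to stop the instability at a prescribed level and
then to restart it. For $s>2$, put
\[
\cD=\|\nabla a\|_{H^{s-1}}+\|u\|_{H^s}.
\]

\begin{prop}\label{apriori}
For $s>2$ and $K>0$ there are $\delta_1,C_1,c>0$ with the following property.
Suppose that a solution on $[t_0,T]$ satisfies
\begin{equation}\label{ap0}
\sup_{[t_0,T]}\|S\|_{H^s}\le K,\qquad\|(a,u)(t_0)\|_{H^s}\le\delta_1.
\end{equation}
Then $|a|\le1/2$ on $[t_0,T]$, and there is a function $\cL$ on this interval
with
\begin{equation}\label{ap}
C_1^{-1}\|(a,u)\|_{H^s}^2\le\cL\le C_1\|(a,u)\|_{H^s}^2,\qquad\cL'+c\cD^2\le0.
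\end{equation}
In particular, $\|(a,u)(t)\|_{H^s}\le C_1\|(a,u)(t_0)\|_{H^s}$.
\end{prop}

\begin{proof}
By a continuity argument, it suffices to prove \eqref{ap} when
$\|(a,u)\|_{H^s}\le\delta$ on $[t_0,T]$, for a small $\delta=\delta(s,K)$ which
ensures $|a|\le1/2$. The constants below depend on $s$ and $K$, but not on
$\delta$. The function $b$ lies between two positive constants, and $b-1$ and
$b/n-1$ are bounded in $H^s$. Let $r=s-1$, fix $0<\kappa<\min\{1,r-1\}$, and
write $f_r=\Lambda^rf$. Put
\[
z=\nabla a,\qquad g=D_ta=-n\dv u,\qquad\omega=\partial_1u_2-\partial_2u_1,
\]
\[
\mathcal R=\delta\cD+\|z\|_{H^{r-\kappa}}+\|u\|_{H^r}.
\]
Since $H^r$ is an algebra,
\begin{equation}\label{g}
\|g+\dv u\|_{H^r}+\|g-\partial_ta\|_{H^r}\le C\delta\cD.
\end{equation}
Thus $\cD$ is equivalent to $\|g_r\|+\|z_r\|+\|\omega_r\|+\|u\|$ when $\delta$ is
small.

\medskip
\textbf{Step 1. The dissipation of $g$.}

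From $D_tu+u+bz/n=0$ we compute
\begin{align*}
D_tz-\nabla g&=-\textstyle\sum_lz_l\nabla u_l,\\
D_tg+g-\dv(bz)&=n(\dv u)^2+n\operatorname{tr}\big((\nabla u)^2\big)-b|z|^2/n.
\end{align*}
The right sides are bounded in $H^r$ by $C\delta\cD$. Apply $\Lambda^r$ and use
Corollary \ref{comm}. Up to errors of $L^2$ norm at most $C\mathcal R$,
\[
D_tz_r=\nabla g_r,\qquad
D_tg_r+g_r=b\dv z_r+(r+1)\nabla b\cdot z_r=b^{-r}\dv(b^{r+1}z_r).
\]
The term containing $\nabla b$ is not small, but it is cancelled by the weights
in
\[
E_1=\int\big(b^rg_r^2+b^{r+1}|z_r|^2\big).
\]
Since $D_tb=-(\gamma-1)b\dv u$ is $O(\delta)$, an integration by parts gives
\begin{equation}\label{E1}
E_1'+c\|g_r\|^2\le C\mathcal R\cD.
\end{equation}

\textbf{Step 2. The dissipation of $z$ and $\omega$.}

Let $E_2=\int u_r\cdot z_r$. By Corollary \ref{comm},
$\|\partial_tu_r+bz_r/n\|\le C\mathcal R$. Also
$\int u_r\cdot\partial_tz_r=-\int\dv u_r\,\partial_ta_r$. So \eqref{g} yields
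\begin{equation}\label{E2}
E_2'+c\|z_r\|^2\le\|g_r\|^2+C\mathcal R\cD.
\end{equation}
The vorticity solves
\[
D_t\omega+\omega=-\omega\dv u-\partial_1(b/n)z_2+\partial_2(b/n)z_1.
\]
Hence $E_3=\|\omega_r\|^2$ satisfies
\begin{equation}\label{E3}
E_3'+\|\omega_r\|^2\le C\|z_r\|^2+C\mathcal R\cD.
\end{equation}

\textbf{Step 3. The lower order terms.}

Set $\mathcal H=E_1+\varepsilon_1E_2+\varepsilon_2E_3$, with
$0<\varepsilon_2\ll\varepsilon_1\ll1$. By \eqref{E1}--\eqref{E3},
$\mathcal H'+c\cD^2\le C\mathcal R\cD+C\|u\|^2$. Interpolation gives
$\mathcal R\le(\delta+\varepsilon)\cD+C_\varepsilon\|(z,u)\|$ for any
$\varepsilon>0$. Thus, for small $\delta$,
\[
\mathcal H'+c\cD^2\le C\|z\|^2+C\|u\|^2.
\]
From
\begin{equation}\label{j}
\partial_ta+\dv j=0,\qquad\partial_tj+j+\dv(j\otimes u)+bz=0
\end{equation}
we get $\frac d{dt}\int j\cdot z+c\|z\|^2\le C\|u\|_{H^1}^2$. Define
\[
\cL=\mathcal H+M_1\int j\cdot z+M_2E_0.
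\]
A large $M_1$ removes the term $C\|z\|^2$. Next we use
$\|u\|_{H^1}^2\le\varepsilon\cD^2+C_\varepsilon\|u\|^2$, and by \eqref{energy} a
large $M_2$ removes all multiples of $\|u\|^2$. This proves the differential
inequality in \eqref{ap}. Finally, $E_1+\varepsilon_2E_3+E_0$ is equivalent to
$\|(a,u)\|_{H^s}^2$, and the two cross terms are bounded by
$C\|u\|_{H^r}\cD\le\varepsilon\cD^2+C_\varepsilon\|u\|^2$. Enlarging $M_2$ gives
the rest of \eqref{ap}.
\end{proof}

For localized data with $\int a_0=0$, the total displacement of the gas is
finite.

\begin{lem}\label{fast}
Let a solution on $[0,T]$ satisfy \eqref{ap0}. Suppose also that, for some $B$,
\[
t_0\le B,\qquad\sup_{[0,t_0]}\|V\|_{H^s}\le B,\qquad
|\widehat a(0,\xi)|\le B|\xi|,\qquad|\widehat j(0,\xi)|\le B.
\]
Then, with $C=C(s,K,B)$ independent of $T$,
\[
\|(a,u)(t)\|_{H^s}\le C\jt^{-1},\qquad\int_t^T\cD\,dt'\le C\jt^{-1/2}
\qquad(0\le t\le T).
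\]
\end{lem}

\begin{proof}
By \eqref{j},
\[
\partial_t^2a+\partial_ta-\Delta a=\dv F,\qquad F=\dv(j\otimes u)+(b-1)\nabla a,
\]
and $\|F\|_{L^1}\le C\cD$ on $[0,T]$. The solutions of $y''+y'+|\xi|^2y=0$ with
data $(1,0)$ and $(0,1)$ are bounded uniformly in $t\ge0$ and $\xi$. With
$\Xi=1+\int_0^T\cD\,dt$, Duhamel's formula therefore gives
$|\widehat a(t,\xi)|\le C\Xi|\xi|$. It follows that
$\|a\|^2\le C\Xi^2\lambda^4+\lambda^{-2}\cD^2$ for every $\lambda>0$. Optimizing
in $\lambda$, and using $\cD\le C$, we find $\cL\le C\Xi^{2/3}\cD^{4/3}$. By
\eqref{ap}, $\cL'\le-c\cL^{3/2}/\Xi$ on $[t_0,T]$. Hence
\[
\|(a,u)(t)\|_{H^s}^2+\int_t^T\cD^2dt'\le C(1+t/\Xi)^{-2},\qquad0\le t\le T.
\]
Apply the Cauchy--Schwarz inequality on $[0,\Xi]$ and on the intervals
$[2^k\Xi,2^{k+1}\Xi]$, intersected with $[0,T]$. This gives
$\Xi\le1+C\Xi^{1/2}$, so $\Xi\le C$. The first bound follows, and the second is
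obtained by the same dyadic summation.
\end{proof}

Let $\mathcal Z$ be the set of data in $\mathcal C_c^\infty$ with $\int a_0=0$.
It is dense in $H^\infty$, since the integral can be corrected by a function
$R^{-2}\chi(x/R)$ with $\chi\in\mathcal C_c^\infty$ and $R$ large. Let
$\mathcal G_s$ be the set of data in $\mathcal Z$ whose solution is global and
satisfies
\[
\sup_{t\ge0}\|S(t)\|_{H^s}<\infty,\qquad\lim_{t\to\infty}\|(a,u)(t)\|_{H^s}=0.
\]

\begin{lem}\label{step}
Let $s>2$, $V_0\in\mathcal G_s$ and $K,\eta>0$. Let $\cU$ be a neighborhood of
$V_0$ in $H^\infty$. Then there is $\tilde V_0\in\mathcal G_s\cap\cU$ whose
solution satisfies
\[
\sup_{t\ge0}\|\tilde S(t)\|_{H^s}\ge K,\qquad
\sup_{t\ge0}\|(\tilde a-a,\tilde u-u)(t)\|_{H^s}\le\eta.
\]
\end{lem}

\begin{proof}
We may assume $K>\sup_t\|S\|_{H^s}$. Take $\delta_1,C_1$ from Proposition
\ref{apriori} for the bound $2K$, and let $\delta=\min\{\delta_1,\eta/(1+C_1)\}$.
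Choose $t_0$ with $\|(a,u)(t)\|_{H^s}<\delta$ for $t\ge t_0$. By Proposition
\ref{local}, we can shrink $\cU$ to an open set, convex in the variables
$(a_0,u_0,S_0)$, such that every solution $\tilde V$ issued from $\cU$ exists on
$[0,t_0]$ and satisfies
\[
\sup_{[0,t_0]}\|\tilde S\|_{H^s}<K,\quad
\sup_{[0,t_0]}\|(\tilde a-a,\tilde u-u)\|_{H^s}\le\eta,\quad
\|(\tilde a,\tilde u)(t_0)\|_{H^s}<\delta.
\]

Let $\mathcal A$ be the set of data in $\cU$ for which $\|\tilde S\|_{H^s}\le2K$
throughout the lifespan. It is closed in $\cU$ by continuous dependence. By
Propositions \ref{apriori} and \ref{local}, solutions issued from $\mathcal A$
are global and bounded in $H^s$, and they satisfy the second inequality of the
lemma. By Lemma \ref{fast}, $\mathcal A\cap\mathcal Z\subset\mathcal G_s$.

Theorem \ref{thm1} shows that the open set $\cU\setminus\mathcal A$ is not empty.
It therefore contains some $V_0^1\in\mathcal Z$. Let $V_0^\lambda$,
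$0\le\lambda\le1$, be the segment from $V_0$ to $V_0^1$ in the variables
$(a_0,u_0,S_0)$. It lies in $\cU\cap\mathcal Z$. Let $\lambda_*<1$ be the largest
$\lambda$ with $V_0^\lambda\in\mathcal A$, and take
$\tilde V_0=V_0^{\lambda_*}$. It remains to show that
$\sup_t\|S^{\lambda_*}\|_{H^s}\ge K$.

The transport equation gives
$\frac d{dt}\|S\|_{H^s}\le C\|u\|_{H^s}\|S\|_{H^s}$, by the Kato--Ponce
commutator estimate \cite{KP}. Lemma \ref{fast} applies with the same $B$ along
the whole segment. So there is $t_1\ge t_0$, independent of $\lambda$, such that
for all $t_1\le T<T^*(V_0^\lambda)$,
\[
\sup_{[0,T]}\|S^\lambda\|_{H^s}\le2K\quad\Longrightarrow\quad
\|S^\lambda(T)\|_{H^s}\le\tfrac32\|S^\lambda(t_1)\|_{H^s}.
\]
Suppose $\sup_t\|S^{\lambda_*}\|_{H^s}<K$. For $\lambda$ slightly larger than
$\lambda_*$, the solution then exists on $[0,t_1]$ with
$\|S^\lambda\|_{H^s}<K$. By the implication above, this norm can never reach
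$2K$. Thus $V_0^\lambda\in\mathcal A$, contrary to the choice of $\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\cU_0$ be an open neighborhood of $(0,0,\bar S)$. It contains a compactly
supported state of rest $V_0^0$, which belongs to every $\mathcal G_s$. Put
$s_k=2+1/k$, and note that $\mathcal G_{s_k}\subset\mathcal G_{s_{k+1}}$.

Suppose that $V_0^{k-1}\in\mathcal G_{s_k}\cap\cU_{k-1}$, with $\cU_{k-1}$ open.
Lemma \ref{step} and the embedding $H^{s_k}\hookrightarrow B^2_{2,1}$ provide
$V_0^k\in\mathcal G_{s_k}\cap\cU_{k-1}$ and a time $t_k$ such that
\[
\|S^k(t_k)\|_{H^{s_k}}>k,\qquad
\sup_{t\ge0}\|(a^k-a^{k-1},u^k-u^{k-1})(t)\|_{B^2_{2,1}}\le2^{-k}\varepsilon.
\]
By Proposition \ref{local}, there is an open neighborhood $\cU_k$ of $V_0^k$ on
which $T^*>\max\{k,t_k\}$ and $\|S(t_k)\|_{H^{s_k}}>k$. We take it of diameter at
most $1/k$, with closure in $\cU_{k-1}$.

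The data $V_0^k$ converge in $H^\infty$ to a datum $V_0$ lying in every $\cU_k$.
Its solution is therefore global. For $s>2$ and $k$ large,
$\|S(t_k)\|_{H^s}\ge\|S(t_k)\|_{H^{s_k}}>k$, which also forces $t_k\to\infty$.
The pairs $(a^k,u^k)$ converge in $B^2_{2,1}$ uniformly on $[0,\infty)$, and
their limit is $(a,u)$ by continuous dependence. Each pair has norm at most
$\varepsilon$ and tends to zero as $t\to\infty$. The same then holds for $(a,u)$.
\end{proof}

\section{Appendix}

Because $\nabla b$ is not small in Proposition \ref{apriori}, the leading part
of the commutator has to be computed rather than bounded. Expansions of this
kind are known in much greater generality \cite{L}. The case we need has a
short proof.

\begin{prop}\label{commp}
Let $r>1$ and $0<\kappa<\min\{1,r-1\}$. Let $\mathsf p$ be a smooth symbol with
$|\nabla^k\mathsf p(\xi)|\le C\langle\xi\rangle^{r+1-k}$ for $k=0,1,2$. Then, for
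$f,g\in H^\infty$,
\[
\big\|[\mathsf p(D),f]g+i\nabla f\cdot(\nabla\mathsf p)(D)g\big\|
\le C\|f\|_{H^{r+1}}\|g\|_{H^{r-\kappa}}.
\]
\end{prop}

\begin{proof}
If $f$ has frequency $\eta$ and $g$ has frequency $\xi$, the bilinear symbol of
the left side is
$\mathsf p(\xi+\eta)-\mathsf p(\xi)-\eta\cdot\nabla\mathsf p(\xi)$. For
$|\eta|\le\langle\xi\rangle/2$, Taylor's formula bounds it by
\[
C|\eta|^2\langle\xi\rangle^{r-1}\le C|\eta|^{1+\kappa}\langle\xi\rangle^{r-\kappa}.
\]
Otherwise it is bounded by $C\langle\eta\rangle^{r+1}$. By Young's inequality,
the norm in question is at most
\[
C\big\||\eta|^{1+\kappa}\widehat f\big\|_{L^1}\|g\|_{H^{r-\kappa}}
+C\|f\|_{H^{r+1}}\|\widehat g\|_{L^1}.
\]
Since $r-\kappa>1$, the Cauchy--Schwarz inequality bounds the two $L^1$ norms by
$C\|f\|_{H^{r+1}}$ and $C\|g\|_{H^{r-\kappa}}$, respectively.
\end{proof}

\begin{cor}\label{comm}
Under the same assumptions, and for any gradient field $z\in H^\infty$,
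\begin{gather*}
\|[\Lambda^r,f]g\|\le C\|f\|_{H^{r+1}}\|g\|_{H^{r-\kappa}},\qquad
\|[\Lambda^r,f]\nabla g\|\le C\|f\|_{H^{r+1}}\|g\|_{H^r},\\
\big\|\Lambda^r\dv(fz)-f\dv\Lambda^rz-(r+1)\nabla f\cdot\Lambda^rz\big\|
\le C\|f\|_{H^{r+1}}\|z\|_{H^{r-\kappa}}.
\end{gather*}
\end{cor}

\begin{proof}
For the first bound take $\mathsf p=\langle\xi\rangle^r$, and use
$\|\nabla f\|_{L^\infty}\le C\|f\|_{H^{r+1}}$. For the second take
$\mathsf p=i\xi_l\langle\xi\rangle^r$, and write
$[\Lambda^r,f]\partial_lg=[\mathsf p(D),f]g-\Lambda^r(g\,\partial_lf)$. For the
third take the same symbol with $g=z_l$, and sum over $l$. As $\widehat z$ is
parallel to $\xi$,
\[
\sum_l\nabla_\xi\big(\xi_l\langle\xi\rangle^r\big)\widehat z_l
=(r+1)\langle\xi\rangle^r\widehat z-r\langle\xi\rangle^{r-2}\widehat z,
\]
and the last term contributes at most
$C\|\nabla f\|_{L^\infty}\|z\|_{H^{r-2}}$.
\end{proof}

\end{document}
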